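\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\ii}{{\rm i}}
\newcommand{\trc}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\title{Factor ordering and the uniqueness of lattice refinement in anisotropic loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice refinement models for which the continuum limit of LQC is independent of the factor ordering are determined, with no assumption of isotropy, of a power law, or on the spin of the holonomies. In the Bianchi I model, the orderings which respect cyclic relabelling of the axes have a common Wheeler-De Witt limit if and only if the three physical edge lengths are constant. They also agree at first order in the step-size if and only if these lengths are equal, which is the Ashtekar--Wilson-Ewing model. Agreement at second order is proved to be impossible. The Schwarzschild interior and the symmetrised constraint are also treated.
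\end{abstract}

\section{Introduction}

Loop Quantum Gravity quantises general relativity in terms of holonomies and fluxes, and Loop Quantum Cosmology (LQC) applies the same method to homogeneous space-times~\cite{as}. The curvature in the Hamiltonian constraint is replaced by the holonomy around a loop of finite size. The constraint then becomes a difference operator, from which a Wheeler-De Witt (WDW) operator is recovered when the step is small. Two choices enter this construction. One is the lattice refinement model, namely the dependence of the edges of the loop on the geometry~\cite{aps,bck}. The other is the factor ordering.

Nelson and Sakellariadou found that the two choices are linked~\cite{ns}, a result reviewed in Ref.~\cite{s}. They took the flat isotropic model, a power law refinement $\tilde\mu\propto p^A$ in the triad component $p$, holonomies of spin $1/2$, and the six orderings obtained by rotating the factors inside the trace. They showed that these orderings have the same continuum limit only for $A=-1/2$, the improved dynamics of Ref.~\cite{aps}. The idea of using ordering independence to select the refinement is theirs. Other comparisons of orderings in the isotropic model can be found in Refs.~\cite{tanaka,mop}.

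Without isotropy there are three refinement functions of three variables, and many choices reduce to $A=-1/2$. The two most studied are $\tilde\mu_i\propto p_i^{-1/2}$~\cite{chiou} and
\begin{equation}\label{awe}
\tilde\mu_1=\ell\sqrt{\frac{p_1}{p_2p_3}}\quad\mbox{and cyclically},\qquad \ell={\rm const}~,
\end{equation}
which was considered by Chiou and Vandersloot~\cite{cv} and developed by Ashtekar and Wilson-Ewing~\cite{awe}. The second choice, and its analogue for the Schwarzschild interior~\cite{bck,bv}, have been preferred on grounds of stability~\cite{bck}, of independence from the elementary cell and boundedness of the shear~\cite{cs,js}, and of classicality after the bounce~\cite{mst}.

The strongest uniqueness results we know of are due to Engle and Vilensky~\cite{ev1,ev2}. They derive the standard isotropic and Bianchi I constraints from covariance under residual diffeomorphisms, together with hermiticity, the classical limit, a minimality assumption and, for Bianchi I, a restriction to planar loops. They also show that their ordering choices become irrelevant for a large cell, in the sense that ratios of matrix elements tend to one~\cite{ev2}. This notion is coarser than that of Ref.~\cite{ns}, since it does not see the lower order terms of the WDW operator.

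To our knowledge, the ordering criterion has not been solved for anisotropic models, or beyond power laws. The new difficulty is that shifts along different axes do not commute. We solve it here for arbitrary smooth refinement functions, arbitrary spin and arbitrary permutations of the factors. No symmetry or scaling property is imposed on the refinement. For the Bianchi I model, and for the orderings which respect cyclic relabelling of the axes, the outcome is the following:
\begin{itemize}
\item {\sl Continuum limit}: the orderings agree if and only if the three physical edge lengths are constant.
\item {\sl First order in the step-size}: they agree if and only if the refinement is that of Eq.~(\ref{awe}).
\item {\sl Second order}: they agree for no refinement, the obstruction being the shear.
\end{itemize}
Independence from the elementary cell is therefore a consequence of the criterion. We also obtain the corresponding continuum result for the isotropic model and for the Schwarzschild interior, and we determine what happens for a larger and for a smaller class of orderings. Finally we treat the symmetrised constraint, for which a growth condition on the edges is needed.

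\section{Elements of anisotropic LQC}

Consider a diagonal, spatially flat geometry in an elementary cell, with connection components $c_i$, triad components $p_i$ and volume $V=\sqrt{p_1p_2p_3}$. The gravitational part of the classical constraint is
\begin{equation}\label{class}
{\cal C}_{\rm grav}=-\frac{N}{\kappa\gamma^2V}\sum_{i<j}c_ip_i\,c_jp_j~,
\end{equation}
where $\kappa=8\pi G$, $\gamma$ is the Barbero-Immirzi parameter and $N(p)>0$ is the lapse. We treat three models together: Bianchi I; the axisymmetric model, in which all quantities labelled 1 and 2 are identified; and the isotropic model, in which all three labels are identified. If $n_i$ directions share the variable $p_i$, then $\{c_i,p_i\}=\kappa\gamma/n_i$. We use units with $\kappa\gamma\hbar=2$. We work in the region where all $p_i>p_0$, for an arbitrary fixed $p_0\geq0$, so that nothing is assumed at small scales.

A {\sl lattice refinement model} is any choice of smooth positive functions $\tilde\mu_i(p)$ on this region. The side of the cell along the axis $i$ has physical length $V/p_i$, so a lattice edge has physical length
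\begin{equation}
\ell_i=\tilde\mu_iV/p_i~.
\end{equation}
Setting $x_i=\frac12\ln p_i$, we introduce the vector fields
\begin{equation}
D_i=\frac{1}{n_i}\frac{\partial}{\partial x_i}~,\qquad X_i=\frac{\ell_i}{V}D_i~.
\end{equation}
The $D_i$ commute and satisfy $D_i(V)=V$, whence $X_i(V)=\ell_i$. In the WDW theory $\tilde\mu_i\hat c_i=\ii X_i$. Juxtaposition denotes the product of operators, while $X(f)$ denotes the derivative of the function $f$. We abbreviate
\begin{equation}
V_{jk}=X_j(\ell_k)~,\qquad V_{ijk}=X_i(V_{jk})~.
\end{equation}
Repeated indices are not summed. A sum without a label runs over the six permutations $(i,j,k)$ of $(1,2,3)$.

Let $S_i$ be the hermitian matrices of spin $J>0$, with $[S_1,S_2]=\ii S_3$, and let $P_i^m$ project onto the eigenvalue $m$ of $S_i$. We scale all edges by a step parameter $\lambda$. As usual~\cite{aps,awe,ev1}, the holonomy $\exp(-\ii\lambda\tilde\mu_ic_iS_i)$ is quantised through the flow $\Phi_i^s$ of $X_i$:
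\begin{equation}
\hat h_i^{\pm1}=\sum_{m=-J}^{J}P_i^m\,U_i(\pm m\lambda)~,\qquad U_i(s)\psi=\psi\circ\Phi_i^s~.
\end{equation}
The regularised constraint~\cite{thiemann,vandersloot} contains, for each permutation $(i,j,k)$, the trace of the product of the six matrices
\begin{equation}
f_1=\hat h_i~,\quad f_2=\hat h_j~,\quad f_3=\hat h_i^{-1}~,\quad f_4=\hat h_j^{-1}~,\quad f_5=\hat h_k~,\quad f_6=[\hat h_k^{-1},V]~.
\end{equation}
This trace is the sum of the products $(f_1)_{\alpha_1\alpha_2}(f_2)_{\alpha_2\alpha_3}\cdots(f_6)_{\alpha_6\alpha_1}$. Classically the six entries commute. For each of the 720 arrangements $\pi$ of $1,\dots,6$ we therefore define $T_{ijk}^\pi$ by keeping the contraction of the indices and writing the entries, from left to right, in the order $\pi$.

A {\sl factor ordering} assigns an arrangement $\pi_{ijk}$ to each of the six terms. It gives
\begin{equation}\label{H}
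\hat{\cal C}_{\rm grav}=F\hat H~,\qquad
\hat H=\frac{\ii}{t_2\lambda^3}\sum\epsilon^{ijk}\,T_{ijk}^{\pi_{ijk}}~,\qquad
F=\frac{N}{2\kappa\gamma^2\tilde\mu_1\tilde\mu_2\tilde\mu_3}~,
\end{equation}
where $t_n=\trc S_3^n$. In Refs.~\cite{ns,s} the prefactor $F$ is a constant. Unless stated otherwise we keep it on the left, where it has no effect on the comparison of orderings.

We call an ordering {\sl cyclic} if $\pi_{ijk}=\pi_{jki}$, and {\sl paired} if $\pi_{ijk}=\pi_{jik}$. A cyclic ordering is obtained by ordering the two terms of one coordinate plane in any way and then summing cyclically over the axes. A paired ordering treats the two orientations of each loop alike. We call an ordering {\sl admissible} if it is cyclic or paired, and {\sl uniform} if all six arrangements are equal. The orderings of Ref.~\cite{ns} are the uniform orderings $123456,\ 234561,\dots,\ 612345$.

\section{Lattice refinement and factor ordering}

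Let $\psi$ be smooth and let $p$ range over a compact set. For small $\lambda$, the quantity $\lambda^3(\hat H\psi)(p)$ is a finite combination of values of $V$ and $\psi$ at points which depend smoothly on $(\lambda,p)$. By Taylor's theorem it has an expansion in $\lambda$ to any order, with a remainder uniform in $p$. The coefficients are found by replacing $\hat h_i$ with the series $\exp(\lambda X_iS_i)$. All expansions below have this meaning. The continuum limit is $\lambda\to0$, and two orderings {\sl agree to order} $\lambda^n$ if their difference is ${\cal O}(\lambda^{n+1})$ on every smooth $\psi$.

We first compute the leading terms for an arbitrary ordering. We have
\begin{equation}
f_6=-\lambda\ell_kS_k+\tfrac12\lambda^2(X_k\ell_k+\ell_kX_k)S_k^2+{\cal O}(\lambda^3)~.
\end{equation}
Label each term of $T^\pi_{ijk}$ by its degrees in $(S_i,S_j,S_k)$. Their sum is the power of $\lambda$, and the last degree is at least one. A half-turn about one axis reverses the other two generators, so a trace vanishes unless the three degrees have the same parity. Up to $\lambda^4$ this leaves only
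\begin{equation}\label{degrees}
(0,0,2)~;\qquad(1,1,1)~;\qquad(0,0,4)~,\quad(2,0,2)~,\quad(0,2,2)~.
\end{equation}

Set $\eta=1$ if 5 precedes 6 in $\pi$, and $\eta=-1$ otherwise. For $\eta=1$ the term $(0,0,2)$ is $t_2\lambda^2[-X_k\ell_k+\frac12(X_k\ell_k+\ell_kX_k)]$. For $\eta=-1$ the first product is reversed. In both cases the term equals $-\frac12\eta\,t_2\lambda^2V_{kk}$.

In the term $(1,1,1)$, the field $X_i$ comes from a factor $a\in\{1,3\}$, the field $X_j$ from a factor $b\in\{2,4\}$, and $\ell_k$ from the factor 6. Let $O_{ab}$ be the product of $X_i$, $X_j$ and $\ell_k$, in the order in which $a$, $b$ and 6 occur in $\pi$. Using $\trc(S_iS_jS_k)=\frac{\ii}{2}t_2\epsilon^{ijk}$ we obtain
\begin{equation}\label{master}
\hat H=-\frac{\ii}{2\lambda}\sum\epsilon^{ijk}\eta_{ijk}V_{kk}+\sum L_{ijk}+{\cal O}(\lambda)~,
\qquad
L_{ijk}=\tfrac12\left(O_{12}-O_{14}+O_{32}+O_{34}\right)~.
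\end{equation}
The spin has dropped out. The first sum cancels for paired orderings, and in particular for uniform ones. Under $X_i\to-\ii\tilde\mu_ic_i$ the expression $F\sum L_{ijk}$ becomes Eq.~(\ref{class}), which confirms the normalisation.

Some arrangements are especially simple. Form the blocks ${\sf a}=13$, ${\sf b}=24$ and ${\sf v}=56$. If $\pi$ consists of these blocks in some order, the four $O_{ab}$ coincide, and $L_{ijk}$ is the product of $X_i$, $X_j$ and $\ell_k$ in that order. For example, ${\sf avb}$ gives $X_i\ell_kX_j$.

\subsection{Uniqueness of the lattice refinement model}\label{sec:unique}

We will prove the following. {\sl In each of the three models, and for every spin, all admissible orderings have the same continuum limit if and only if every $\ell_i$ is constant. The limit is then}
\begin{equation}\label{H0}
\hat H_0=\sum\ell_kX_iX_j=\frac{2\ell_1\ell_2\ell_3}{V^2}\left(D_1D_2+D_2D_3+D_3D_1-D_1-D_2-D_3\right)~.
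\end{equation}
{\sl In the Bianchi I and isotropic models, agreement of the cyclic orderings already forces the $\ell_i$ to be constant.}

Suppose first that the $\ell_i$ are constant. Then $V_{kk}=0$, and each $O_{ab}$ is either $\ell_kX_iX_j$ or $\ell_kX_jX_i$. Hence
\begin{equation}\label{comm}
L_{ijk}=\ell_kX_iX_j+r(\pi_{ijk})\,\ell_k[X_i,X_j]~,\qquad
\ell_k[X_i,X_j]=\frac{\ell_1\ell_2\ell_3}{V^2}(D_i-D_j)~,
\end{equation}
where the number $r$ depends only on the arrangement. The sum of $D_i-D_j$ vanishes over the even permutations, over the odd permutations, and over each pair $(i,j,k)$, $(j,i,k)$. The commutators therefore cancel for every admissible ordering, which gives Eq.~(\ref{H0}).

Conversely, suppose that the cyclic orderings agree. Start from the uniform ordering ${\sf vab}$. Changing it to ${\sf avb}$ in one term adds $X_i\ell_kX_j-\ell_kX_iX_j=V_{ik}X_j$ to Eq.~(\ref{master}). We may make this change in all even terms, or in all odd terms. We may instead exchange 5 and 6 in the even terms, which reverses their $\eta$ and leaves $L_{ijk}$ unchanged. All these orderings are cyclic, so
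\begin{equation}\label{cond}
\sum_{\rm even}V_{ik}X_j=0~,\qquad\sum_{\rm odd}V_{ik}X_j=0~,\qquad V_{11}+V_{22}+V_{33}=0~.
\end{equation}
In the isotropic model the first equation gives $V_{11}=0$, so the edge length is constant.

In the Bianchi I model the $X_j$ are linearly independent at every point. The first two equations give $V_{ik}=0$ for all $i\neq k$, so $\ell_k$ depends on $x_k$ alone. Since $V_{kk}=D_k(\ell_k^2)/(2V)$, the third equation becomes
\begin{equation}
D_1(\ell_1^2)+D_2(\ell_2^2)+D_3(\ell_3^2)=0~.
\end{equation}
The three terms depend on different variables, so they are constants $\beta_k$, and $\ell_k^2=\alpha_k+\beta_kx_k$. Positivity of $\ell_k^2$ at large $x_k$ requires $\beta_k\geq0$. As the $\beta_k$ add up to zero, they all vanish.

In the axisymmetric model Eq.~(\ref{cond}) reads $(V_{13}+V_{31})X_1+V_{11}X_3=0$ and $2V_{11}+V_{33}=0$. Hence $V_{11}=V_{33}=V_{13}+V_{31}=0$. Now change ${\sf vab}$ to ${\sf avb}$ in the two terms with $k=3$. This gives a paired ordering and adds $2V_{13}X_1$, so agreement of the admissible orderings requires $V_{13}=0$. All derivatives of $\ell_1$ and $\ell_3$ then vanish, and the proof is complete.

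The same statement holds for the Schwarzschild interior. Its constraint is the axisymmetric one, with a constant multiple of
\begin{equation}
\lambda^2\tilde\mu_1^2\trc\left(S_3\hat h_3[\hat h_3^{-1},V]\right)=-t_2\lambda^3\tilde\mu_1^2\ell_3+{\cal O}(\lambda^4)
\end{equation}
added to the sum of traces~\cite{ab,bck}. The leading term is the same in every order of the factors, so it only adds a fixed potential to Eq.~(\ref{H0}). The selected refinement is $\tilde\mu_1=\ell_1/\sqrt{p_3}$ and $\tilde\mu_3=\ell_3\sqrt{p_3}/p_1$, which is that of Refs.~\cite{bck,bv}.

The loop need not be a square. Take any closed lattice path in the $(i,j)$ plane with signed area ${\cal A}\neq0$, and divide $\hat H$ by ${\cal A}$. The first sum in Eq.~(\ref{master}) is only rescaled, and $L_{ijk}=(2{\cal A})^{-1}\sum_{a,b}s_{ab}O_{ab}$, where $a$ and $b$ run over the steps along $i$ and along $j$. Here $s_{ab}$ is the product of the directions of the two steps, with an extra minus sign if $b$ comes first along the path. In lattice coordinates $(y,z)$ on the plane, $\sum_{a,b}s_{ab}=\oint(y\,{\rm d}z-z\,{\rm d}y)=2{\cal A}$. The proof therefore applies unchanged, with ${\sf a}$ and ${\sf b}$ the blocks of all steps along $i$ and along $j$.

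Thus, ordering independence forces $\tilde\mu_i=\ell_ip_i/V$ with constant $\ell_i$. The products $\tilde\mu_ic_i$ are then invariant under rescalings of the cell. In the isotropic model $\tilde\mu\propto p^{-1/2}$ and $\hat H_0=6\ell^3\,{\rm d}^2/{\rm d}V^2$, so the result of Refs.~\cite{ns,s} is recovered as a special case.

\subsection{Dependence on the class of orderings}\label{sec:class}

We now show that the choice of the class matters. {\sl In the anisotropic models no refinement makes all $720^6$ orderings agree. In the Bianchi I model the uniform orderings agree if and only if}
\begin{equation}\label{general}
\ln\ell_k=D_k(\phi_{ki}+\phi_{kj})~,
\end{equation}
{\sl where $\phi_{ik}=-\phi_{ki}$ are arbitrary smooth functions of $p_i$ and $p_k$. If $F$ may also be moved, as a seventh factor, then the admissible orderings agree if and only if the $\ell_i$ are constant and $N\propto1/V$.}

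For the first claim, the $\ell_i$ would have to be constant. Changing $\pi_{132}$ alone from ${\sf vba}$ to ${\sf vab}$ then adds $\ell_2[X_1,X_3]$. By Eq.~(\ref{comm}) this does not vanish when $D_1\neq D_3$.

For the second claim, set $\theta_a=1$ if $a$ precedes 6 in $\pi$, and $\theta_a=0$ otherwise. Moving $\ell_k$ to the left in $O_{ab}$ produces $\theta_aV_{ik}X_j+\theta_bV_{jk}X_i$, and also $V_{ijk}$ or $V_{jik}$ if $\theta_a\theta_b=1$. The sum over permutations is symmetric in $i$ and $j$, so a uniform ordering has the limit
\begin{equation}\label{uniform}
\sum\ell_kX_iX_j+(\theta_2+\theta_3)\sum V_{ik}X_j
+\tfrac12(\theta_1\theta_2-\theta_1\theta_4+\theta_2\theta_3+\theta_3\theta_4)\sum V_{ijk}~.
\end{equation}
As a check, the six orderings of Ref.~\cite{ns} give the coefficient pairs $(2,1)$, $(2,1)$, $(1,\frac12)$ and three times $(0,0)$. These reproduce Eqs.~(3.15) and (3.18)--(3.20) of that paper.

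The limits (\ref{uniform}) can agree only if $\sum V_{ik}X_j=0$, that is, $V_{ik}+V_{ki}=0$ for $i\neq k$. This condition is also sufficient, because it implies $\sum V_{ijk}=0$. In terms of $w_k=\ln\ell_k$ we have $V_{ik}=\ell_i\ell_kV^{-1}D_i(w_k)$, so the condition is linear:
\begin{equation}\label{killing}
D_i(w_k)+D_k(w_i)=0\qquad(i\neq k)~.
\end{equation}
These are the off-diagonal Killing equations, and Eq.~(\ref{general}) solves them.

Conversely, for a solution of Eq.~(\ref{killing}) and distinct indices, $D_iD_j(w_k)$ is symmetric in $i,j$ and antisymmetric in $j,k$. It therefore vanishes, and $D_i(w_k)$ depends on $x_i$ and $x_k$ only. By Eq.~(\ref{killing}) we can choose $\phi_{ki}=-\phi_{ik}$ with $D_iD_k(\phi_{ki})=D_i(w_k)$. The two sides of Eq.~(\ref{general}) then differ by a function of $x_k$. Adding its primitive to $\phi_{ki}$ removes the difference and does not affect the other two equations.

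In particular $\ell_k=p_k^{A+1/2}$ is a solution for every $A$, and it restricts to $\tilde\mu=p^A$ on isotropic geometries. The uniform orderings of the Bianchi I model therefore do not select $A=-1/2$. On the other hand, $\tilde\mu_i\propto p_i^{-1/2}$ has $D_i(w_k)=1$ for $i\neq k$. It fails even this weaker test, although it restricts to $A=-1/2$.

For the third claim, the orderings with $F$ on the left force the $\ell_i$ to be constant. Comparing them with those with $F$ on the right gives $[\hat H_0,F]=0$. The first derivative part of this commutator is proportional to $\sum D_i(F)D_j$. In the Bianchi I model it vanishes only if $D_i(F)+D_k(F)=0$ for all $i\neq k$. In the axisymmetric model it vanishes only if $D_1(F)=D_1(F)+D_3(F)=0$, and in the isotropic model only if $D_1(F)=0$. In each case $F$ is constant, and conversely a constant $F$ can be placed anywhere. Since $F\propto NV$, the claim follows.

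Thus, for any other lapse the position of the prefactor is an ambiguity which no refinement removes, even in the isotropic model.

\subsection{Corrections to the continuum limit}\label{sec:corr}

The three constants $\ell_i$ are still independent. We will show that the next order relates them, and that no further improvement is possible. {\sl In the Bianchi I model the cyclic orderings agree to order $\lambda$ if and only if $\ell_1=\ell_2=\ell_3$ is constant. For no refinement do they agree to order $\lambda^2$.}

We need the terms $(2,0,2)$ and $(0,2,2)$ of Eq.~(\ref{degrees}). Their matrix traces all equal $u=\trc(S_1^2S_3^2)$, which is positive because it is the squared norm of $S_1S_3\neq0$. Let $B$ be the product of the operators standing between the factors 1 and 3. At second degree in $S_i$, these two factors replace $B$ by
\begin{equation}\label{between}
\tfrac12X_i^2B-X_iBX_i+\tfrac12BX_i^2=\tfrac12[X_i,[X_i,B]]~.
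\end{equation}
The term $(2,0,2)$ therefore vanishes unless 5 or 6 lies between 1 and 3. The same holds for $(0,2,2)$ and the factors 2 and 4. We write $Z_{ik}=[X_i,[X_i,X_k]]$.

Compare the uniform orderings $152346$ and $123456$. Among the terms (\ref{degrees}) they differ only in $(2,0,2)$, where the first has $B=X_k$. For any refinement, therefore,
\begin{equation}\label{first}
\hat H^{152346}-\hat H^{123456}=-\frac{\ii u\lambda}{2t_2}\sum\epsilon^{ijk}Z_{ik}\ell_k+{\cal O}(\lambda^2)~.
\end{equation}
For later use, assume only that $\ell_k$ depends on $x_k$ alone. For $i\neq k$ one finds
\begin{equation}\label{Z}
[X_i,X_k]=\frac{\ell_i\ell_k}{V^2}(D_i-D_k)~,\qquad
Z_{ik}=\frac{\ell_i^2\ell_k}{V^3}\Bigl[-2D_i+\bigl(2-D_i(\ln\ell_i)\bigr)D_k\Bigr]~.
\end{equation}
The first derivative part of the sum in Eq.~(\ref{first}) is then
\begin{equation}\label{g}
\sum\epsilon^{ijk}\ell_kZ_{ik}=\frac1{V^3}\sum_{\rm even}\ell_i^2\,(g_j-g_k)\,D_i~,\qquad
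g_k=4\ell_k^2-\tfrac12D_k(\ell_k^2)~.
\end{equation}
If the cyclic orderings agree to order $\lambda$, the $\ell_k$ are constant by Section~\ref{sec:unique}. Then $g_k=4\ell_k^2$, and Eq.~(\ref{g}) vanishes only if they are equal.

Conversely, let all $\ell_k$ equal a constant $\ell$. Then $V\circ\Phi_k^s=V+s\ell$, which gives the exact relation
\begin{equation}\label{exact}
f_6=-\lambda\ell\,S_k\hat h_k^{-1}~.
\end{equation}
The entries of $f_5$ and $f_6$ commute and $\trc(f_5f_6)=0$, so the term $(0,0,4)$ vanishes. By Eqs.~(\ref{between}) and (\ref{exact}), the other two terms of degree four are multiples of $Z_{ik}$ and $Z_{jk}$, with constant coefficients determined by the arrangement. Now $Z_{ik}=-2\ell^3V^{-3}(D_i-D_k)$, so these terms cancel among the even permutations and among the odd ones. Every cyclic ordering therefore gives $\hat H=\hat H_0+{\cal O}(\lambda^2)$.

It remains to show that this refinement fails at the next order. Let $M=\hat h_i\hat h_j\hat h_i^{-1}\hat h_j^{-1}$. By Eq.~(\ref{exact}),
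\begin{equation}
T^{123456}_{ijk}=-\lambda\ell\trc(S_kM)~,\qquad
T^{612345}_{ijk}=-\lambda\ell\sum_m m\,U_k(-m\lambda)\trc(P_k^mM)\,U_k(m\lambda)~.
\end{equation}
With $\ad_k=[X_k,\,\cdot\,]$, the difference has the expansion
\begin{equation}\label{series}
T^{612345}_{ijk}-T^{123456}_{ijk}=-\lambda\ell\sum_{n\geq1}\frac{(-\lambda)^n}{n!}\ad_k^n\trc(S_k^{n+1}M)~.
\end{equation}
Here $M=1+\lambda^2[X_iS_i,X_jS_j]+{\cal O}(\lambda^3)$, and every term of $M-1$ contains both $S_i$ and $S_j$. By the parity rule, $\trc(S_k^2M)$ is constant up to ${\cal O}(\lambda^4)$. The terms $n=1$ and $n\geq3$ of Eq.~(\ref{series}) are therefore ${\cal O}(\lambda^6)$.

For $n=2$, a quarter-turn about the axis $k$ shows that $\trc(S_k^3S_iS_j)$ is antisymmetric in $i,j$, so it equals $\frac{\ii}{2}t_4\epsilon^{ijk}$. Hence
\begin{equation}
\hat H^{612345}-\hat H^{123456}=\frac{t_4\ell\lambda^2}{2t_2}\sum\ad_k^2(X_iX_j)+{\cal O}(\lambda^3)~.
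\end{equation}
By Eq.~(\ref{Z}), the second derivative part of $\ad_k^2(X_iX_j)=Z_{ki}X_j+2[X_k,X_i][X_k,X_j]+X_iZ_{kj}$ is
\begin{equation}
\frac{2\ell^4}{V^4}\Bigl[(D_k-D_i)(D_k-D_j)-(D_k-D_i)D_j-(D_k-D_j)D_i\Bigr]~.
\end{equation}
The last two products cancel in the sum over permutations. The coefficient of $\lambda^2$ in $\hat H^{612345}-\hat H^{123456}$ thus has the non-zero second derivative part
\begin{equation}\label{shear}
\frac{t_4\,\ell^5}{t_2\,V^4}\sum_{i<j}(D_i-D_j)^2~.
\end{equation}

We conclude that the model (\ref{awe}) is the only one whose ambiguity is ${\cal O}(\lambda^2)$, and that this rate is optimal. Since $D_i=-\ii p_i\hat c_i$, the sum in Eq.~(\ref{shear}) represents, up to a constant, $V^2$ times the squared shear. The isotropic model has no such obstruction. There, for constant $\ell$, Eq.~(\ref{exact}) makes every entry a combination of commuting shifts, so all orderings coincide at finite $\lambda$.\footnote{The linearity of the volume along the lattice for $A=-1/2$, which underlies Eq.~(\ref{exact}), was pointed out in Ref.~\cite{ns}.}

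\subsection{Uniqueness for the symmetrised constraint}\label{sec:sym}

In applications one uses $(\hat H+\hat H^\dagger)/2$. Symmetrisation hides most of the differences exploited above, so a separate argument is needed. We assume the growth condition
\begin{equation}\label{growth}
\ell_k/\sqrt V\to0\quad\mbox{as any one }p_i\to\infty~,
\end{equation}
for each $k$, uniformly when the other independent variables lie in a compact set. For isotropic power laws it means $A<1/4$, which includes the range $-1/2\leq A\leq0$ considered in Refs.~\cite{ns,s}.

We will prove the following. {\sl Under the condition (\ref{growth}), all $720^6$ symmetrised orderings have the same continuum limit if and only if $\ell$ is constant in the isotropic model, and if and only if each $\ell_k$ depends on $p_k$ alone in the Bianchi I model. In the latter case the symmetrised uniform orderings also agree to order $\lambda$ if and only if Eq.~(\ref{awe}) holds.}

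The shifts map orthonormal triad eigenstates to one another, so $U_i(s)^\dagger=U_i(-s)$. In the expansions, the adjoint therefore reverses products, conjugates numbers and sends $X_i$ to $-X_i$. The first sum in Eq.~(\ref{master}) is antihermitian and drops out. Let $B_k=\frac12(X_i\ell_kX_j+X_j\ell_kX_i)$, which is the hermitian part of both $X_i\ell_kX_j$ and $X_j\ell_kX_i$. The hermitian parts of the other four products follow from
\begin{equation}
\tfrac12\left(X_iX_j\ell_k+\ell_kX_jX_i\right)=B_k+\tfrac12V_{ijk}
\end{equation}
and from the same identity with $i$ and $j$ exchanged. Every symmetrised limit is thus $\sum B_k$ plus a linear combination of the $V_{ijk}$. Changing a single $\pi_{ijk}$ from ${\sf avb}$ to ${\sf abv}$ adds exactly $\frac12V_{ijk}$. The limits therefore agree if and only if
\begin{equation}\label{third}
V_{ijk}=0\quad\mbox{for all six permutations}~.
\end{equation}

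In the isotropic model $X_1=\ell\,{\rm d}/{\rm d}V$ and $V_{111}=\frac12\ell\,{\rm d}^2(\ell^2)/{\rm d}V^2$. The general solution of Eq.~(\ref{third}) is $\ell^2=\alpha+\beta V$, and Eq.~(\ref{growth}) gives $\beta=0$.

In the Bianchi I model, Eq.~(\ref{third}) says that $V_{jk}$ is independent of $x_i$. Suppose that $V_{jk}\neq0$ somewhere. Then there are a value of $x_k$ and a closed interval of $x_j$, of length $b$, on which $|V_{jk}|\geq C>0$ for all $x_i$. Given $\sigma>0$, take $x_i$ so large that $\ell_j,\ell_k\leq\sigma\sqrt V$ on this interval, and let $V_-$ be the smallest volume on it. Then
\begin{equation}
|D_j(\ell_k)|=\frac{|V_{jk}|\,V}{\ell_j}\geq\frac{C\sqrt{V_-}}{\sigma}~.
\end{equation}
The length $\ell_k$ changes by at least $bC\sqrt{V_-}/\sigma$ across the interval, while it stays between $0$ and $\sigma e^{b/2}\sqrt{V_-}$. This gives $bC\leq\sigma^2e^{b/2}$, which is false for small $\sigma$. Hence $V_{jk}=0$ for $j\neq k$, so $\ell_k$ depends on $p_k$ alone. Conversely, such lengths satisfy Eq.~(\ref{third}).

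Now require the symmetrised uniform orderings to agree to order $\lambda$. Since $(\ii Z_{ik}\ell_k)^\dagger=\ii\ell_kZ_{ik}$, symmetrisation does not change the first derivative part of Eq.~(\ref{first}). By Eq.~(\ref{g}) we must have $g_1=g_2=g_3$. These functions depend on different variables, so they equal one constant $4\alpha$. Solving $4\ell_k^2-\frac12D_k(\ell_k^2)=4\alpha$ gives
\begin{equation}
\ell_k^2=\alpha+\beta_kp_k^4~,
\end{equation}
and Eq.~(\ref{growth}) forces $\beta_k=0$. This is the model (\ref{awe}). The converse follows from Section~\ref{sec:corr}.

The condition (\ref{growth}) cannot be relaxed to boundedness of $\ell_k/\sqrt V$. Indeed, $\ell_k=\sqrt V$ has $V_{jk}=\frac12$ and solves Eq.~(\ref{third}). In the isotropic model this is the coarsening lattice $A=1/4$, which accounts for the factor $(1+2A)(4A-1)$ in the potential term of Refs.~\cite{ns,s}.

Thus, among lattices whose edges grow more slowly than $\sqrt V$, the symmetric operators alone single out the model (\ref{awe}).

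\section{Conclusions}

Ordering independence of the continuum limit was known to select one exponent among isotropic power laws. We have shown that it selects constant physical edge lengths among all smooth refinement models. This holds for every spin, in the isotropic, axisymmetric and Bianchi I models and in the Schwarzschild interior. In the Bianchi I model the first correction makes the three lengths equal, so the Ashtekar--Wilson-Ewing refinement follows without any assumption about the elementary cell. Under a growth condition, the symmetrised constraint leads to the same model.

We have also found where the criterion stops. An ambiguity governed by the shear survives at second order. The uniform orderings alone leave three free functions of two variables, while unrestricted, unsymmetrised orderings admit no anisotropic solution. The position of the prefactor is irrelevant only for the lapse $N\propto1/V$.

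These results concern the action of the constraint (\ref{H}) on smooth wave-functions. They do not address the stability of solutions of the difference equation, or regularisations in which the Lorentzian part of the constraint is quantised separately.

\end{document}
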